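# Minimax prediction under covariate shift by model averaging

Claude

*Autonomous unpublished manuscript*

## Abstract

Prediction rules are commonly fitted with a misspecified working model and then used on a population whose covariates are distributed differently. Importance weighting removes the resulting bias, and its large variance is usually regarded as the price of doing so. We show that this price need not be paid, and we determine the true one. For every linear working model and every source–target pair with a density ratio, we find in closed form the exact asymptotic minimax regret relative to the best linear predictor on the target. The constant is a log-determinant integral. It is strictly smaller than the importance-weighting variance except in degenerate cases, and it can be finite when that variance is infinite. It is attained by a tuning-free average of weighted least-squares fits, with Cauchy averaging weights that depend on the density ratio at the point being predicted. We also characterize the minimax regret at every sample size up to numerical constants. For bounded bases, a moment of order $3/2$ of the density ratio suffices for the parametric rate, and under heavy tails every predictor in the working model is polynomially suboptimal. Further results cover estimated density ratios, ridge and kernel models, and general smooth convex losses.

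## 1 Introduction

A prediction rule is rarely used on the population that supplied its training data. Under covariate shift, the source and target populations share the conditional law of the response but differ in the law of the covariates (Shimodaira, 2000). If a parametric working model is correct, the difference can be ignored when fitting, since unweighted maximum likelihood is minimax optimal (Ge et al., 2024). Minimax theories are also available for correctly specified nonparametric models (Ma et al., 2023; Zamolodtchikov, 2026). Most working models, however, are only approximations.

For misspecified models, the standard remedy is to weight each source observation by the target-to-source density ratio. Cortes et al. (2010) gave learning bounds for this method, Gogolashvili et al. (2023) studied when it is needed, and Lee and Ma (2025) analyzed a doubly robust version. Lei et al. (2021) obtained asymptotically linear-minimax coefficient estimators by shrinking the importance-weighted fit. Ge et al. (2024) proved that importance-weighted likelihood is minimax rate-optimal in certain worst-case misspecified scenarios. These results do not determine the best attainable prediction accuracy for a given source, target and model.

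The variance of importance weighting involves the second moment of the density ratio, which may be very large or infinite. The weights are therefore often flattened by an exponent (Sugiyama et al., 2007), truncated (Ma et al., 2023), or replaced by relative density ratios (Yamada et al., 2013; Yamamoto and Wainwright, 2026). Each device lowers the variance by accepting some bias.

Model averaging (Hjort and Claeskens, 2003; Hansen, 2007) offers a way to manage this trade-off. Zhang, Xie and Zhang (2026), whose work is our starting point, average least-squares fits over flattening exponents and prove that the average is asymptotically as good as the best convex combination of those fits. Under their conditions the approximation error dominates the risk, so full importance weighting has the same optimality property. The question behind their method thus remains: how much variance must a procedure accept in order to predict as well as the best member of the working model?

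This paper answers that question. The answer requires averaging weights that depend on the point being predicted. Our Cauchy-weighted model averaging (CWMA) predictor has exactly the approximation error of the best linear predictor, for every regression function, and a smaller variance than importance weighting. No procedure has a smaller asymptotic worst-case regret. Roughly, importance weighting pays the arithmetic mean of the density ratios at two independent target points, whereas the optimal procedure pays their harmonic mean. We also obtain the minimax regret at every sample size, up to numerical constants.

Several earlier ideas are related. Predictors outside the model are known to help in problems without shift, for example under norm constraints (Vaškevičius and Zhivotovskiy, 2023). Segovia-Martín et al. (2023) weight test points as well as training points in robust classification. Residuals that preserve the least-squares sum of squares go back to Theil (1965) and Brown et al. (1975). Our lower bounds use the duality between linear estimators and Gaussian priors (Pinsker, 1980) and the polar solution of the Procrustes problem (Schönemann, 1966). The extension to general losses uses the be-the-leader lemma (Kalai and Vempala, 2005).

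Section 2 defines the problem and Section 3 constructs the predictor. Section 4 states the results, Section 5 gives examples, and Section 6 discusses limitations. All proofs are in the Supplementary Material.

## 2 Problem setup

### 2.1 Covariate shift

Let $P$ and $Q$ be the source and target covariate distributions on a measurable space, with density ratio $\delta=dQ/dP$. We observe independent pairs $(x_i,y_i)$, $i=1,\dots,n$, with $x_i\sim P$. The conditional law of $y$ given $x$ is common to both populations and has mean $f(x)$. We write $\|\cdot\|_Q$ for the norm of $L^2(Q)$.

The working model consists of the functions $h^\top\theta$, where $h=(h_1,\dots,h_p)^\top$ has components in $L^2(Q)$. After a linear change of basis, $\mathbb E_Q(hh^\top)=I$. The approximation error of the model is
$$
\xi(f)=\min_\theta\|f-h^\top\theta\|_Q^2=\|f\|_Q^2-\|\mathbb E_Q(hf)\|^2 .
$$
The target excess prediction error of a predictor $\hat f$ is $\mathrm{TEPE}(\hat f)=\mathbb E\|\hat f-f\|_Q^2$.

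### 2.2 Minimax regret

The regret $\mathrm{TEPE}(\hat f)-\xi(f)$ is the amount by which the expected target loss of $\hat f$ exceeds that of the best linear predictor. Let $\mathcal P_\sigma$ be the class of conditional laws with $\mathbb E(y^2\mid x)\le\sigma^2$. No smoothness is imposed on $f$. Define
$$
R_n=\inf_{\hat f}\ \sup_{\mathcal P_\sigma}\ \{\mathrm{TEPE}(\hat f)-\xi(f)\}.
$$
Let $R_n^{\rm lin}$ be the same quantity with the infimum restricted to predictors $h^\top\hat\theta$ in the working model, where $\hat\theta$ is an arbitrary estimator. This restricted class contains every reweighted least-squares fit and every data-driven average of such fits with weights that are the same at all prediction points.

In both infima the predictor may use $P$ and $Q$, as if unlabeled data were unlimited. Section 4.4 treats an estimated density ratio. The variance constant of importance-weighted least squares (IWLS) is
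$$
V_{\rm IW}=\mathbb E_P(\delta^2\|h\|^2).
$$

## 3 Cauchy-weighted model averaging

For $s>0$, define
$$
w_s(x)=\frac{\delta(x)}{\delta(x)^2+s^2},\qquad
\hat\theta_s=\arg\min_\theta\sum_{i=1}^n w_s(x_i)\{y_i-h(x_i)^\top\theta\}^2 .
$$
The candidate $\hat\theta_s$ emphasizes observations whose density ratio is near $s$, and it tends to IWLS as $s\to\infty$. For a target point $z$, the function $s\mapsto(2/\pi)w_s(z)$ is the half-Cauchy density with scale $\delta(z)$. The CWMA predictor is
$$
\hat f_{\rm CWMA}(z)=\frac2\pi\int_0^\infty w_s(z)\,h(z)^\top\hat\theta_s\,ds. \tag{1}
$$
The same function weights the observations and the candidates. There is no tuning parameter, and (1) is unchanged if $\delta$ is multiplied by a constant.

Let $G_s=\mathbb E_P(w_shh^\top)$ and $\theta_s=G_s^{-1}\mathbb E_P(w_shf)$. The population version of (1) is
$$
Af=\frac2\pi\int_0^\infty w_s\,h^\top\theta_s\,ds,
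$$
understood as the $L^2(Q)$ limit of the integrals over $[1/j,j]$. When the covariate distributions are known, $G_s$ can replace the sample Gram matrix in $\hat\theta_s$. Then (1) becomes
$$
\tilde f(z)=\frac1n\sum_{i=1}^n a^*(z,x_i)y_i,\qquad
a^*(z,x)=\frac2\pi\int_0^\infty w_s(z)w_s(x)\,h(z)^\top G_s^{-1}h(x)\,ds. \tag{2}
$$

## 4 Theoretical properties of CWMA

The central quantity is
$$
V^*=\frac2\pi\int_0^\infty\{-\log\det(I-M_s)-\operatorname{tr}M_s\}\,ds,
\qquad
M_s=\mathbb E_Q\Big(\frac{\delta^2}{\delta^2+s^2}\,hh^\top\Big). \tag{3}
$$
The integrand is nonnegative, and $V^*$ may be infinite. Theorems 1–3 require no conditions beyond those of Section 2.

### 4.1 Approximation error and variance

**Theorem 1.** *For every $f\in L^2(Q)$, the limit $Af$ exists and*
$$
\|f-Af\|_Q^2=\xi(f). \tag{4}
$$
*Moreover, $\iint a^*(z,x)^2\,dQ(z)\,dP(x)=V^*$. If $V^*<\infty$, then for every $n$ and every law in $\mathcal P_\sigma$,*
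$$
\mathrm{TEPE}(\tilde f)\le\xi(f)+\sigma^2V^*/n .
$$

Under misspecification, each candidate $\theta_s$ generally differs from the best target coefficient. Identity (4) says that their pointwise average nevertheless has exactly the error of the best linear predictor. Section S1 illustrates the mechanism with two strata.

### 4.2 The exact minimax constant

**Theorem 2.** *(i) With limits taken in $[0,\infty]$,*
$$
\lim_{n\to\infty}nR_n=\sigma^2V^*,\qquad
\lim_{n\to\infty}nR_n^{\rm lin}=\sigma^2V_{\rm IW}.
$$
*(ii) Suppose that $y$ given $x$ is $N\{f(x),\sigma^2\}$, or that $y$ takes the values $\pm\sigma$. Suppose that, along a subsequence, some predictors satisfy*
$$
\mathrm{TEPE}(\hat f)\le\{1+o(1)\}\{\xi(f)+\sigma^2v/n\}
$$
*uniformly over $|f|\le Kn^{-1/2}$, for each fixed $K$. Then $v\ge V^*$. If the predictors lie in the working model, then $v\ge V_{\rm IW}$.*

Thus no choice of weights, exponents or averaging criterion improves on the asymptotic worst-case regret of importance weighting while the prediction stays in the working model. Among all predictors, (2) is asymptotically minimax.

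To compare the two constants, let $z,z'$ be independent draws from $Q$. Write $\delta=\delta(z)$, $\delta'=\delta(z')$ and $k=h(z)^\top h(z')$. The constant $V_{\rm IW}$ and its harmonic-mean counterpart are
$$
V_{\rm IW}=\mathbb E\Big(k^2\,\frac{\delta+\delta'}2\Big),\qquad
V_{\rm H}=\mathbb E\Big(k^2\,\frac{2\delta\delta'}{\delta+\delta'}\Big).
$$

**Proposition 1.** *We have*
$$
V_{\rm H}/4\le V^*\le V_{\rm H}\le\|\mathbb E_P(\delta^{3/2}hh^\top)\|_F^2\le V_{\rm IW},
$$
*where the Frobenius norm is infinite if an entry is not integrable. If the model contains an intercept and $V_{\rm IW}<\infty$, then $V^*<V_{\rm IW}$ unless $\delta$ takes at most $p$ values $Q$-almost surely.*

### 4.3 Minimax regret at every sample size

When $V^*=\infty$, or when $n$ is small relative to the shift, a nonasymptotic description is needed. Define
$$
\Psi_n=\sup_\phi\Big[\ \|\mathbb E_Q(h\phi^\top)\|_F^2-n\iint\{\phi(z)^\top\phi(x)\}^2\,dQ(z)\,dP(x)\Big]. \tag{5}
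$$
The supremum is over all $m\ge1$ and all measurable $\mathbb R^m$-valued functions with $\|\phi(x)\|\le1$. This is a concave quadratic program in the positive semidefinite kernel $\phi(z)^\top\phi(x)$.

**Theorem 3.** *For all $n$, $P$, $Q$ and $h$,*
$$
\sigma^2\Psi_n/45\le R_n\le4\sigma^2\Psi_n .
$$
*This holds even if $Q$ is not absolutely continuous with respect to $P$. The lower bound already holds for responses with values $\pm\sigma$.*

For bounded bases, the program reduces to the scalar quantity
$$
H_n=\frac1n\,\mathbb E\min(\delta,\delta',n)=\frac1n\int_0^nQ(\delta>t)^2\,dt .
$$

**Corollary 1.** *Suppose that the model contains an intercept and $\|h\|\le L$. Then*
$$
\sigma^2H_n/2160\le R_n\le4L^4\sigma^2H_n .
$$
*Moreover, $R_n^{\rm lin}\ge\sigma^2Q(\delta>t)^2/2$ for every $t>0$ with $2nQ(\delta>t)\le t$.*

In particular, the rate $1/n$ is attainable if and only if $\mathbb E\min(\delta,\delta')<\infty$. Within the working model it requires $\mathbb E_P\delta^2<\infty$, by Theorem 2.

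These results extend to penalized comparators. Given $\Lambda\succeq0$, normalize the basis so that $\mathbb E_Q(hh^\top)+\Lambda=I$, and put
$$
\xi(f)=\min_\theta\{\|f-h^\top\theta\|_Q^2+\theta^\top\Lambda\theta\},\qquad G_s=\mathbb E_P(w_shh^\top)+\Lambda/s^2 .
$$

**Corollary 2.** *With these definitions, Theorem 1, the assertions of Theorem 2 about unrestricted predictors, and Theorem 3 remain valid. Theorem 3 also holds when $h$ takes values in a separable Hilbert space and $\mathbb E_Q\|h\|^2<\infty$.*

The last assertion gives, for each source–target pair, the optimal remainder in a kernel ridge oracle inequality with leading constant one.

### 4.4 Estimated density ratios

Now let $P$ and $Q$ be unknown, and compute (1) and IWLS with an estimate $\hat\delta$. Consider the regression model $y=f(x)+\varepsilon$ with $\mathbb E(\varepsilon\mid x)=0$ and $\mathbb E(\varepsilon^2\mid x)=\sigma^2$.

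**Assumption 1.** For some constant $c$, we have $c^{-1}\le\delta\le c$ and $\|h\|\le c$.

**Assumption 2.** The estimate $\hat\delta$ depends only on the source covariates and an independent unlabeled sample, and $\sup_x|\hat\delta(x)-\delta(x)|\to0$ in probability.

Assumption 1 requires strict overlap and a bounded basis. Assumption 2 requires no rate of convergence. Neither assumption involves $f$.

**Theorem 4.** *Under Assumptions 1 and 2, there are events $\Omega_n$, determined by the covariates and with probability tending to one, such that*
$$
\mathbb E\big(1_{\Omega_n}\|\hat f_{\rm CWMA}-f\|_Q^2\big)=\{1+o(1)\}\{\xi(f)+\sigma^2V^*/n\}
$$
*uniformly over $f\in L^2(Q)$ and $\sigma>0$. The same statement holds for IWLS with $V_{\rm IW}$ in place of $V^*$.*

This one expansion covers correct specification, local misspecification and fixed misspecification. CWMA is asymptotically never worse than IWLS. When $V^*<V_{\rm IW}$, it is strictly better whenever $\xi(f)=O(\sigma^2/n)$. The constant $V^*$ in such a guarantee cannot be lowered, because predicting zero outside $\Omega_n$ costs only $o(1/n)$ for the functions in Theorem 2(ii).

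### 4.5 General loss functions

The improved rate is not confined to least squares. Let $\ell(\theta;x,y)$ be a loss on a compact convex set $\Theta\subset\mathbb R^p$, with finite target risk $R(\theta)$.

**Assumption 3.** The loss is convex and three times differentiable in $\theta$. Its first three derivatives and the diameter of $\Theta$ are bounded by $L$. The minimizer $\theta^*$ of $R$ is at distance at least $\mu>0$ from the boundary, and $\nabla^2R(\theta^*)\succeq\mu I$.

Assumption 3 covers regular misspecified logistic regression with bounded covariates.

**Theorem 5.** *Under Assumption 3, there is a rule $z\mapsto\hat\theta(z)$, using only the sample, the function $\delta$ and the constants $p,L,\mu$, such that, for an independent target pair $(z,y)$ and every $n$,*
$$
\mathbb E\,\ell\{\hat\theta(z);z,y\}-R(\theta^*)\le C(p,L,\mu)\,H_n .
$$

To predict at $z$, the rule applies importance weighting after discarding the observations whose density ratio is much larger than $\delta(z)$. The proof specifies the thresholds. Corollary 1, applied to squared loss with $h\equiv1$, shows that the order $H_n$ cannot be improved under Assumption 3, for any source–target pair.

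## 5 Examples

### 5.1 Gaussian mean shift

Let $P=N(0,I_d)$ and $Q=N(\nu,I_d)$, with $\Delta=\|\nu\|$. Take the linear model with an intercept, so that $p=d+1$. Completing squares in Proposition 1 gives
$$
V_{\rm IW}=e^{\Delta^2}(p+\Delta^2),\qquad
V^*\le e^{3\Delta^2/4}(p+\Delta^2+\Delta^4/16).
$$
For $h\equiv1$, the sum and the difference of $\log\delta$ and $\log\delta'$ are independent. Hence $V_{\rm H}=e^{3\Delta^2/4}\,\mathbb E\operatorname{sech}(\Delta Z/\sqrt2)$ with $Z$ standard normal, and $V^*\asymp e^{3\Delta^2/4}/(1+\Delta)$. Importance weighting loses a factor that is exponential in the squared shift.

### 5.2 A source density that vanishes

Let $Q$ be uniform on $[0,1]$ and let $P$ have density proportional to $x^{1/\alpha}$, where $0<\alpha<1$. Then $Q(\delta>t)\asymp t^{-\alpha}$ for large $t$. For any bounded basis with an intercept, Corollary 1 gives
$$
R_n\asymp\begin{cases}n^{-2\alpha},&\alpha<1/2,\\ n^{-1}\log n,&\alpha=1/2,\\ n^{-1},&\alpha>1/2,\end{cases}
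\qquad\text{whereas}\qquad R_n^{\rm lin}\gtrsim n^{-2\alpha/(1+\alpha)} .
$$
The gap is polynomial for every $\alpha$ in this range. For the source density $3x^2$, the optimal rate is $n^{-1}\log n$, while no predictor in the working model improves on $n^{-2/3}$.

## 6 Concluding remarks

Estimating the best target coefficient is harder than predicting as well as it does. The first problem has minimax constant $V_{\rm IW}$. The second has minimax constant $V^*$ and is solved by model averaging with weights that vary over the target population.

The results have three limits. First, they concern worst-case regret, and ordinary least squares remains preferable when the model is known to be correct. Second, they concern expected loss. The faster rates of Section 5.2 cannot hold with high probability for any predictor, as the proof of Corollary 1 shows; Audibert (2007) describes a similar distinction for progressive mixtures. Third, estimated density ratios are treated only under strict overlap. Estimated heavy-tailed ratios and exact constants for general losses are left open.

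---

# Supplementary Material

## S1 An illustrative example

Let $h\equiv1$, and suppose there are two strata with target masses $1-q$ and $q$ and means $f_1$ and $f_2$. The second stratum is rare in the source, so its sample mean $\bar y_2$ is noisy. The best constant has error $\xi=q(1-q)(f_2-f_1)^2$. Its natural estimate $(1-q)\bar y_1+q\bar y_2$ passes the noise of $\bar y_2$ to every prediction, at cost $q^2\operatorname{var}(\bar y_2)$.

Instead, predict $\bar y_1$ in the first stratum and $(1-c)\bar y_1+c\bar y_2$ in the second, with $c=1-\sqrt{1-q}$. The squared bias is $q(1-c)^2(f_2-f_1)^2$, which again equals $\xi$. The noise of $\bar y_2$ now costs $qc^2\operatorname{var}(\bar y_2)$, or about $(q^3/4)\operatorname{var}(\bar y_2)$ for small $q$. CWMA makes this exchange optimally across all levels of the density ratio.

## S2 Proofs of the theoretical results

Let $\Pi f=h^\top\mathbb E_Q(hf)$. In Sections S2.1–S2.4 we allow a penalty $\Lambda=I-\mathbb E_Q(hh^\top)\succeq0$, except in statements about predictors in the working model. In every case,
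$$
0\preceq\Pi\preceq I,\qquad \xi(f)=\langle f,(I-\Pi)f\rangle_Q .
$$
Section S2.4 uses neither a density ratio nor finiteness of $p$. These sections therefore also prove Corollary 2. By scaling, we take $\sigma=1$ in Sections S2.1–S2.6.

### S2.1 Proof of Theorem 1

*The identity.* Put $u_s=s^2/(\delta^2+s^2)$ and
$$
F_s=s^2G_s=\mathbb E_Q(u_shh^\top)+\Lambda=I-M_s\succ0 .
$$
The vector $\theta_s$ attains the minimum in
$$
g(s)=\min_\theta\big[\mathbb E_Q\{u_s(f-h^\top\theta)^2\}+\theta^\top\Lambda\theta\big]
=\mathbb E_Q(u_sf^2)-\|F_s^{-1/2}\mathbb E_Q(u_shf)\|^2 .
$$
The function $g$ is continuous and nondecreasing. Since $0<\delta<\infty$ holds $Q$-almost surely, dominated convergence gives $g(0+)=0$ and $g(\infty)=\xi(f)$.

Let $r_s=f-h^\top\theta_s$. The normal equation $\mathbb E_Q(u_sr_sh)=\Lambda\theta_s$ gives
$$
\mathbb E_Q(u_sr_sr_t)=g(s)-\theta_s^\top\Lambda\theta_t .
$$
Exchange $s$ and $t$, subtract, and use $u_s-u_t=(s^2-t^2)w_sw_t$. For $s\ne t$, this yields
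$$
\langle w_sr_s,w_tr_t\rangle_Q=\frac{g(s)-g(t)}{s^2-t^2}\ge0 . \tag{S1}
$$
By Tonelli's theorem, rescaling and a geometric series,
$$
\int_0^\infty\!\!\int_0^\infty\frac{g(s)-g(t)}{s^2-t^2}\,ds\,dt
=2\int_0^\infty\!\Big(\int_0^v\!\!\int_v^\infty\frac{ds\,dt}{s^2-t^2}\Big)dg(v)
=2\xi(f)\sum_{l\ge0}\frac1{(2l+1)^2}=\frac{\pi^2}4\,\xi(f).
$$
Thus the kernel in (S1) is integrable. The functions $(2/\pi)\int_{1/j}^jw_sr_s\,ds$ therefore form a Cauchy sequence in $L^2(Q)$, and their limit has squared norm $\xi(f)$. Since $(2/\pi)\int_{1/j}^jw_s\,ds\uparrow1$ holds $Q$-almost surely, $Af$ exists and this limit is $f-Af$. This proves (4). In particular $A$ is bounded, and polarization gives
$$
A^\top A=A+A^\top-\Pi, \tag{S2}
$$
where $A^\top$ is the adjoint in $L^2(Q)$.

*The variance.* Since $G_s\succeq G_1/(1+s^2)$, we have $\|G_s^{-1}\|\le C(1+s^2)$. Hence the integral defining $a^*(z,x)$ converges absolutely. It is zero when $\delta(x)=0$.

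Let $E_j=\{1/j\le\delta\le j\}$. If $f$ is supported on $E_j$, Fubini's theorem gives
$$
Af(z)=\int a^*(z,x)f(x)\,dP(x). \tag{S3}
$$
Let $K_j$ be multiplication by $\delta^{1/2}1_{E_j}$. The operator $K_jAK_j$ is an integral over $s$ of operators of rank at most $p$, whose trace norms are at most $C_j/(1+s^2)$. It is therefore of trace class, with trace $\mathbb E_Q\{1_{E_j}a^*(x,x)\}$. By (S2) and (S3),
$$
\iint 1_{E_j}(x)\,a^*(z,x)^2\,dQ(z)\,dP(x)=\|AK_j\|_{\rm HS}^2
=\mathbb E_Q\big[1_{E_j}\{2a^*(x,x)-\delta\|h\|^2\}\big].
$$
Because $\delta=(4/\pi)\int_0^\infty s^2w_s^2\,ds$,
$$
2a^*(x,x)-\delta\|h\|^2=\frac4\pi\int_0^\infty s^2w_s^2\,h^\top(F_s^{-1}-I)h\,ds\ge0 .
$$

Let $\psi(s)$ be the integrand in (3). Since $F_s'=2s\,\mathbb E_Q(w_s^2hh^\top)$, we have
$$
\psi'(s)=-\operatorname{tr}\{(F_s^{-1}-I)F_s'\}\le0,\qquad\psi(\infty)=0 .
$$
Monotone convergence as $j\to\infty$, followed by Tonelli's theorem, gives
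$$
\iint a^{*2}\,dQ\,dP=\frac2\pi\int_0^\infty-s\psi'(s)\,ds=\frac2\pi\int_0^\infty\psi(s)\,ds=V^* .
$$

*The risk bound.* Suppose that $V^*<\infty$. Applying (S3) to $f1_{E_j}$ and letting $j\to\infty$ extends (S3) to every bounded $f$. Under a law in $\mathcal P_1$, the predictor $\tilde f$ therefore has mean $Af$. Its integrated variance is at most $n^{-1}\mathbb E\{a^*(z,x_1)^2y_1^2\}\le V^*/n$. Now apply (4). ∎

### S2.2 Auxiliary lemmas

Let $\mathcal K=L^2(Q\otimes P)$. For $a\in\mathcal K$ and bounded $f$, write
$$
af=\int a(\cdot,x)f(x)\,dP(x),\qquad \beta_a(f)=\|f-af\|_Q^2-\xi(f).
$$
When $\Lambda=0$, let $\mathcal K_0$ be the closed subspace of kernels $h(z)^\top\gamma(x)$ with $\gamma\in L^2(P)^p$.

A *family* is a finite vector $\phi=(\phi_1,\dots,\phi_m)^\top$ of bounded measurable functions. For a family, put
$$
\mathcal L_n(a,\phi)=\sum_l\beta_a(\phi_l)+\frac{\|a\|^2}n,
$$
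$$
\Phi=\mathbb E_Q(\phi\phi^\top),\quad
\Phi_h=\mathbb E_Q(\phi h^\top)\mathbb E_Q(h\phi^\top),\quad
J=n\,\mathbb E_P(\phi\phi^\top),\quad T=(I+J)^{-1}.
$$
Then $0\preceq\Phi_h\preceq\Phi$. Define
$$
\rho_n(\phi)=\operatorname{tr}(\Phi T)-\operatorname{tr}(\Phi-\Phi_h).
$$

**Lemma S1.** *Let $\mathcal C$ be a class of families closed under the concatenations $(\sqrt\lambda\,\phi,\sqrt{1-\lambda}\,\phi')$, $0\le\lambda\le1$. If $\rho_n(\phi)\le\rho<\infty$ on $\mathcal C$, then some $a\in\mathcal K$ satisfies $\mathcal L_n(a,\phi)\le\rho$ for all $\phi\in\mathcal C$. The same holds with $\mathcal K_0$ in place of $\mathcal K$ and $\operatorname{tr}(\Phi_hT)$ in place of $\rho_n(\phi)$.*

*Proof.* For one family, take $a(z,x)=n\,\phi(z)^\top T\phi(x)$. Then
$$
\sum_l\|\phi_l-a\phi_l\|_Q^2=\operatorname{tr}(\Phi T^2),\qquad \|a\|^2/n=\operatorname{tr}(\Phi TJT),
$$
so $\mathcal L_n(a,\phi)=\rho_n(\phi)$. For $\mathcal K_0$, replacing $\phi(z)$ by $\Pi\phi(z)$ gives the value $\operatorname{tr}(\Phi_hT)$.

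The function $\mathcal L_n(\cdot,\phi)$ is continuous, convex and at least $\|a\|^2/n-\operatorname{tr}\Phi$. Its sublevel sets are therefore weakly compact.

Take finitely many families in $\mathcal C$. Each convex combination of their functions $\mathcal L_n(\cdot,\phi)$ is the function of another family in $\mathcal C$. It is thus at most $\rho$ somewhere in a ball that does not depend on the combination. Sion's (1958) theorem allows minimum and maximum to be exchanged for a function that is convex and lower semicontinuous on a compact convex set and affine on a simplex. Hence the finitely many sublevel sets at height $\rho$ intersect. By compactness, all of them intersect. ∎

**Lemma S2.** *If $a\in\mathcal K$ and $\beta_a(f)\le0$ for every bounded $f$, then $\|a\|^2\ge V^*$.*

*Proof.* The map $f\mapsto af$ extends to a bounded operator $A_1$ on $L^2(Q)$ with $\|f-A_1f\|_Q^2\le\xi(f)$. Let $d$ be a simple function with $0\le d\le\delta$, and let $D$ be multiplication by $d$. The map $f\mapsto d^{1/2}f$ is a contraction from $L^2(Q)$ to $L^2(P)$, and truncation shows that $A_1(d^{1/2}f)=a(d^{1/2}f)$. Therefore $\|A_1D^{1/2}\|_{\rm HS}\le\|a\|$.

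The functions $h_l1\{d=t\}$ span a finite-dimensional space that contains the range of $\Pi$ and is invariant under $D$. Work in this space, and put $N=(I-\Pi)^{1/2}$. The compression of $I-A_1$ to this space maps $f$ to a vector of norm at most $\|Nf\|_Q$. It therefore equals $CN$ for a contraction $C$, and
$$
\|a\|^2\ge\|(I-CN)D^{1/2}\|_F^2=\operatorname{tr}D-2\operatorname{tr}(C^\top DN)+\operatorname{tr}(C^\top C\,NDN).
$$
Write the polar decomposition $DN=WB$, where $W$ is orthogonal and $B=(ND^2N)^{1/2}$. Then
$$
2\operatorname{tr}(C^\top WB)=2\langle CB^{1/2},WB^{1/2}\rangle_F\le\operatorname{tr}(C^\top CB)+\operatorname{tr}B .
$$
Also $B^2\succeq(NDN)^2$, so $B\succeq NDN$ by operator monotonicity of the square root. Using $C^\top C\preceq I$, we obtain
$$
\|a\|^2\ge\operatorname{tr}D-\operatorname{tr}B-\operatorname{tr}(B-NDN)
=2(\operatorname{tr}D-\operatorname{tr}B)-\operatorname{tr}(D\Pi). \tag{S4}
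$$
The right side is the squared Bures–Wasserstein distance between $D$ and $D^{1/2}(I-\Pi)D^{1/2}$; see Bhatia et al. (2019).

Let $M_s(d)$ be defined as in (3), with $d$ in place of $\delta$. The matrices $B^2$ and $D^2-D\Pi D$ have the same eigenvalues, so Sylvester's determinant identity gives
$$
\frac{\det(s^2I+B^2)}{\det(s^2I+D^2)}=\det\{I-M_s(d)\}.
$$
For $t\ge0$,
$$
t=\frac1\pi\int_0^\infty\log(1+t^2/s^2)\,ds=\frac2\pi\int_0^\infty\frac{t^2}{t^2+s^2}\,ds .
$$
Apply the first formula to the eigenvalues of $D$ and $B$, and the second to $\operatorname{tr}(D\Pi)=\mathbb E_Q(d\|h\|^2)$. The right side of (S4) then equals (3) with $M_s(d)$ in place of $M_s$. Its integrand is $\sum_{l\ge2}\operatorname{tr}\{M_s(d)^l\}/l$, which increases with $d$. Let $d\uparrow\delta$ and use monotone convergence. ∎

### S2.3 Proof of Theorem 2

We first prove (ii). Fix a family $\phi$ and $\eta>0$, and define $J$ and $T$ as in Section S2.2 with $n=1$. Let $\zeta$ have independent coordinates with mean zero, variance one, and a smooth compactly supported density whose Fisher information is at most $1+\eta$. Such a density is obtained by smoothly truncating and rescaling the normal density. Put $f=n^{-1/2}\zeta^\top\phi$.

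The information about $\zeta$ in the sample is $J$ for normal responses and $\mathbb E_P\{\phi\phi^\top/(1-f^2)\}$ for binary responses. For large $n$, both are at most $(1+\eta)J$. The matrix van Trees inequality (Gill and Levit, 1995) bounds the Bayes mean squared error matrix from below by the inverse of the sum of the prior information and the average sample information. Thus every estimator satisfies
$$
\mathbb E(\hat\zeta-\zeta)(\hat\zeta-\zeta)^\top\succeq T/(1+\eta).
$$

Projecting $\hat f$ onto the span of $\phi$ does not increase its error. Averaging over $\zeta$, we therefore have
$$
n\,\mathbb E\,\mathrm{TEPE}(\hat f)\ge\frac{\operatorname{tr}(\Phi T)}{1+\eta},\qquad
n\,\mathbb E\,\xi(f)=\operatorname{tr}(\Phi-\Phi_h).
$$
Letting $n\to\infty$ and then $\eta\to0$ shows that $\rho_1(\phi)\le v$ for every family. Lemma S1 gives a kernel $a$ with $\beta_a(f)+\|a\|^2\le v$ for all bounded $f$. Since $\beta_a$ is homogeneous of degree two, it follows that $\beta_a\le0$ and $\|a\|^2\le v$. Lemma S2 yields $v\ge V^*$.

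For a predictor in the working model, $\|\hat f-f\|_Q^2=\xi(f)+\|\hat f-\Pi f\|_Q^2$. Projecting onto the span of $\Pi\phi$ gives $\operatorname{tr}(\Phi_hT)\le v$ in the same way. Lemma S1 now supplies $a=h^\top\gamma\in\mathcal K_0$ with $\|a\|^2\le v$ and
$$
\beta_a(f)=\|\mathbb E_P(\gamma f)-\mathbb E_Q(hf)\|^2\le0
$$
for all bounded $f$. Hence $\gamma=\delta h$ holds $P$-almost surely, and $v\ge V_{\rm IW}$.

The binary laws belong to $\mathcal P_1$, so (ii) gives both lower bounds in (i). The upper bounds follow from Theorem 1 and from the unbiased estimator $\hat\theta=n^{-1}\sum_i\delta(x_i)h(x_i)y_i$, whose regret is at most $V_{\rm IW}/n$. ∎

### S2.4 Proof of Theorem 3

The objective in (5) equals $\operatorname{tr}\Phi_h-\operatorname{tr}(\Phi J)$.

*Upper bound.* Let $\|\phi\|\le1$ and put $t=\operatorname{tr}(\Phi_hT)$, so that
$$
\rho_n(\phi)=t-\operatorname{tr}\{(\Phi-\Phi_h)(I-T)\}.
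$$
The matrix $TJT=T-T^2$ is bounded above by both $T$ and $I-T$. Splitting $\Phi$ as $\Phi_h+(\Phi-\Phi_h)$ gives $\operatorname{tr}(\Phi TJT)\le2t-\rho_n(\phi)$. Using the family $T^{1/2}\phi/\sqrt2$ in (5), we get
$$
\Psi_n\ge\frac t2-\frac{2t-\rho_n(\phi)}4=\frac{\rho_n(\phi)}4 .
$$
Lemma S1, applied to the families with $\|\phi\|\le1$, gives a kernel with $\beta_a(f)+\|a\|^2/n\le4\Psi_n$ whenever $|f|\le1$. Over $\mathcal P_1$, the left side bounds the regret of the predictor $n^{-1}\sum_ia(\cdot,x_i)y_i$.

*Lower bound.* Fix $\phi$ with $\|\phi\|\le1$. Let $\zeta\sim N(0,I_m)$, $c^2=1/(6e^2)$ and $\lambda=c\sqrt e<1/2$. Let $y=\pm1$ have conditional mean
$$
f(x)=c\,e^{\|\phi(x)\|^2/2}\sin\{\zeta^\top\phi(x)\},
$$
so that $|f|\le\lambda$. Let $\bar f$ be the posterior mean of $f$. Since $\mathbb E\|\hat f-f\|_Q^2\ge\mathbb E\|f\|_Q^2-\mathbb E\|\bar f\|_Q^2$ for every predictor,
$$
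R_n\ge\mathbb E\|\mathbb E_Q(hf)\|^2-\mathbb E\|\bar f\|_Q^2 . \tag{S5}
$$
Gaussian integration by parts gives $\mathbb E\{\zeta f(x)\}=c\,\phi(x)$. By Bessel's inequality, the first term in (S5) is at least $c^2\operatorname{tr}\Phi_h$.

For the second term, fix $z$. If $\phi(z)=0$, then $\bar f(z)=0$. Otherwise put $u=\phi(z)/\|\phi(z)\|$ and $Z=u^\top\zeta$. Reveal $|Z|$ and $\zeta-Zu$ in addition to the data. This can only increase the second moment of the posterior mean.

Only a fair sign remains unknown. The two possible regression functions satisfy
$$
f_-(z)=-f_+(z),\qquad |f_+(z)|\le\lambda|Z|\,\|\phi(z)\|,\qquad
|f_+(x)-f_-(x)|\le2\lambda|Z|\,|u^\top\phi(x)| .
$$
Let $p_\pm$ be the corresponding densities of the sample. The posterior mean of the sign has second moment
$$
\int\frac{(p_+-p_-)^2}{2(p_++p_-)}\le\int(\sqrt{p_+}-\sqrt{p_-})^2\le\frac n2\,\mathbb E_P(f_+-f_-)^2 .
$$
The last step uses subadditivity of the squared Hellinger distance and the fact that both response probabilities exceed $1/4$. Since $\mathbb EZ^4=3$,
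$$
\mathbb E\bar f(z)^2\le6\lambda^4n\int\{\phi(z)^\top\phi(x)\}^2\,dP(x).
$$
Now $6\lambda^4=c^2$, so (S5) gives $R_n\ge c^2\{\operatorname{tr}\Phi_h-\operatorname{tr}(\Phi J)\}$. Take the supremum over $\phi$, and note that $\Psi_n\ge0$ and $6e^2<45$. ∎

### S2.5 Proof of Proposition 1

The integrand in (3) is at least $\operatorname{tr}(M_s^2)/2$. Therefore
$$
V^*\ge\frac1\pi\,\mathbb E\Big\{k^2\int_0^\infty\frac{\delta^2\delta'^2\,ds}{(\delta^2+s^2)(\delta'^2+s^2)}\Big\}=\frac{V_{\rm H}}4 .
$$
Put $\Gamma=\phi(z)^\top\phi(z')$ and $\omega=2\delta\delta'/(\delta+\delta')$. Since $dP\ge\delta^{-1}dQ$, symmetrization shows that the objective in (5) is at most
$$
\mathbb E(\Gamma k-n\Gamma^2/\omega)\le\mathbb E\min\{|k|,\ k^2\omega/(4n)\}. \tag{S6}
$$
Hence $4n\Psi_n\le V_{\rm H}$, and Theorems 2 and 3 give $V^*\le V_{\rm H}$. The remaining inequalities compare the harmonic, geometric and arithmetic means, because $\mathbb E(k^2\sqrt{\delta\delta'})=\|\mathbb E_P(\delta^{3/2}hh^\top)\|_F^2$.

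If $V^*=V_{\rm IW}<\infty$, then $k=0$ almost surely on $\{\delta\ne\delta'\}$. For every Borel set $E$, it follows that $1_E(\delta)k=k1_E(\delta')$. Integrating over $z'$ and using $\Pi1=1$ shows that $1_E(\delta)$ belongs to the working model. A $p$-dimensional space contains at most $p$ nonzero indicators of disjoint sets, so $\delta$ takes at most $p$ values. ∎

### S2.6 Proof of Corollary 1

We have $|k|\le L^2$, $L\ge1$ and $\omega\le2\min(\delta,\delta')$. Thus (S6) gives $\Psi_n\le L^4H_n$.

For $j\ge0$, let $t_j=2^{-j}n$, $B_j=\{t_j\le\min(\delta,n)<2t_j\}$ and $q_j=Q(B_j)$. Then $P(B_j)\le q_j/t_j$. Use finitely many of the functions $\phi_j=\{t_j/(2n)\}^{1/2}1_{B_j}$ in (5). The intercept ensures that $\|\mathbb E_Q(h\phi_j)\|\ge\mathbb E_Q\phi_j$. Letting the number of functions grow gives $\Psi_n\ge\sum_jt_jq_j^2/(4n)$. On the other hand,
$$
nH_n\le2\sum_{i,j}(q_i\sqrt{t_i})(q_j\sqrt{t_j})\,2^{-|i-j|/2}\le12\sum_jt_jq_j^2 .
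$$
Hence $\Psi_n\ge H_n/48$, and Theorem 3 gives the bounds on $R_n$.

For the last assertion, let $S=\{\delta>t\}$ and $q=Q(S)$, and consider the two laws $y=\pm1_S(x)$. Since $nP(S)\le nq/t\le1/2$, with probability at least $1/2$ no observation falls in $S$, and the two samples then coincide. The two best coefficients are opposite and have norm at least $q$. Averaging over the sign gives $R_n^{\rm lin}\ge q^2/2$.

On the same event, any predictor has squared error at least $q$ under one of the two laws, while $\xi(f)\le q-q^2$. So, under one of the laws, its realized regret is at least $q^2$ with probability at least $1/4$. This justifies the remark on high-probability rates in Section 6. ∎

### S2.7 Proof of Theorem 4

The function $(s,t)\mapsto(1+s^2)t/(t^2+s^2)$ extends continuously to $[0,\infty]\times[1/(2c),2c]$. On this set it is bounded, bounded away from zero, and uniformly Lipschitz in $t$. Hence the eigenvalues of $(1+s^2)G_s$ are bounded above and away from zero.

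Let $\hat G_s$ be the sample Gram matrix formed with $\hat\delta$. By the uniform law of large numbers and Assumption 2, there is a sequence $\eta_n\to0$ such that the events
$$
\Omega_n=\Big\{\sup_x|\hat\delta-\delta|\le\eta_n,\ \ \sup_s(1+s^2)\|\hat G_s-G_s\|\le\eta_n\Big\}
$$
have probability tending to one.

We can write $\hat f_{\rm CWMA}=n^{-1}\sum_i\hat a(\cdot,x_i)y_i$, where $\hat a$ is the kernel in (2) formed with $\hat\delta$ and $\hat G_s$. The kernel $a^*$ is bounded. On $\Omega_n$, for large $n$, the two integrands differ by at most $C\eta_n/(1+s^2)$, so $\sup|\hat a-a^*|\le C\eta_n$.

Let $b=f-\Pi f$. Each candidate reproduces the functions of the working model, and the averaging weights integrate to one. Hence
$$
\hat f_{\rm CWMA}-f=(Ab-b)+\Big\{\frac1n\sum_i\hat a(\cdot,x_i)b(x_i)-Ab\Big\}+\frac1n\sum_i\hat a(\cdot,x_i)\varepsilon_i .
$$
By (4), the first term has squared norm $\xi(f)$. Replacing $\hat a$ by $a^*$ in the second term leaves a centered sample mean. Its mean square on $\Omega_n$ is therefore at most $C(\eta_n^2+n^{-1})\mathbb E_Pb^2$, which is $o(1)\xi(f)$ because $\delta\ge c^{-1}$.

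Given all covariates, the third term has mean zero, so it contributes no cross term. Its mean square on $\Omega_n$ is
$$
\frac{\sigma^2}{n^2}\sum_i\mathbb E\{1_{\Omega_n}\|\hat a(\cdot,x_i)\|_Q^2\}=\frac{\sigma^2}n\{V^*+o(1)\}.
$$
None of the $o(1)$ terms depends on $f$ or $\sigma$, and $V^*>0$. This proves the claim for CWMA. For IWLS, repeat the argument with the kernel $h(z)^\top h(x)\delta(x)$ and with $\Pi$ in place of $A$. ∎

### S2.8 Proof of Theorem 5

Constants in this proof depend only on $p$, $L$ and $\mu$.

*A perturbation bound.* Let $\theta_0$ be at distance at least $\mu/2$ from the boundary, and let $\Sigma\succeq(\mu/2)I$. Let $F$ be convex with third derivative bounded by $L(1+Z)$, and suppose that $\|\nabla F(\theta_0)\|\le Z$ and $\|\nabla^2F(\theta_0)-\Sigma\|\le Z$. We claim that every minimizer $\theta_1$ of $F$ satisfies
$$
\|\theta_1-\theta_0\|\le CZ,\qquad
\|\theta_1-\theta_0+\Sigma^{-1}\nabla F(\theta_0)\|\le CZ^2 . \tag{S7}
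$$
If $Z$ exceeds a small constant, this follows from the bound on the diameter. Otherwise $F$ is $(\mu/4)$-strongly convex on a ball of fixed radius about $\theta_0$, and convexity forces $\|\theta_1-\theta_0\|\le8Z/\mu$. Then $\theta_1$ is interior, and a Taylor expansion of $\nabla F(\theta_1)=0$ gives the second bound.

*The rule.* For a covariate set $S$, let $R_S(\theta)$ be the target expectation of $1_S(x)\ell(\theta;x,y)$. Apply (S7) at $\theta^*$, with $F=R_S$ and $Z=LQ(S^c)$. This gives a constant $q_0\in(0,1)$ such that, whenever $Q(S^c)\le q_0$, the minimizer of $R_S$ has three properties: it is within $CQ(S^c)$ of $\theta^*$, it is at distance at least $\mu/2$ from the boundary, and the Hessian of $R_S$ there is at least $(\mu/2)I$.

Let $t_0=\min\{t:Q(\delta>t)\le q_0\}>0$. Then $nH_n\ge q_0^2\min(t_0,n)$. If $t_0\ge n$, any constant rule satisfies the theorem, so assume $t_0<n$.

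Let $t_j=2^jt_0$, and let $m$ be the first index with $t_m\ge n$. Put $S_j=\{\delta\le t_j\}$, $B_0=S_0$ and $B_j=S_j\setminus S_{j-1}$. Let $\theta_j$ minimize $R_{S_j}$, and let $\hat\theta_j$ minimize
$$
\hat R_j(\theta)=\frac1n\sum_{i=1}^n\delta(x_i)1_{S_j}(x_i)\,\ell(\theta;x_i,y_i).
$$
Set $\hat\theta(z)=\hat\theta_j$ on $B_j$ for $j\le m$, and $\hat\theta(z)=\hat\theta_m$ outside $S_m$.

*Approximation error.* Since $R_{S_{j-1}}(\theta_{j-1})\le R_{S_{j-1}}(\theta_j)$, induction gives the be-the-leader inequality
$$
\sum_{j\le m}R_{B_j}(\theta_j)\le R_{S_m}(\theta_m).
$$
Adding $R_{S_m^c}(\theta_m)$ shows that the population version of the rule has risk at most
$$
R(\theta_m)\le R(\theta^*)+CQ(\delta>n)^2\le R(\theta^*)+CH_n .
$$

*Estimation error.* Let $v_j=\mathbb E_Q(\delta1_{S_j})$. Apply (S7) at $\theta_j$, with $F=\hat R_j$, $\Sigma=\nabla^2R_{S_j}(\theta_j)$ and
$$
Z^2=\|\nabla\hat R_j(\theta_j)\|^2+\|\nabla^2\hat R_j(\theta_j)-\Sigma\|_F^2
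+\Big\{\frac1n\sum_i\delta(x_i)1_{S_j}(x_i)-Q(S_j)\Big\}^2 .
$$
Each term is the squared norm of a centered sample mean, so $\mathbb EZ^2\le Cv_j/n$. Because $\mathbb E\nabla\hat R_j(\theta_j)=0$, (S7) gives
$$
\|\mathbb E\hat\theta_j-\theta_j\|+\mathbb E\|\hat\theta_j-\theta_j\|^2\le Cv_j/n .
$$
By Taylor expansion, for every covariate set $B$,
$$
\mathbb ER_B(\hat\theta_j)-R_B(\theta_j)\le CQ(B)v_j/n .
$$

On $B_0$ we have $v_0\le t_0\le nH_n/q_0^2$. At any other point $z$, the index $j$ used by the rule satisfies $t_j\le2\min\{\delta(z),n\}$, and hence
$$
v_j\le2\int\min\{\delta(z'),\delta(z),n\}\,dQ(z').
$$
Integrating over $z$ bounds the total estimation error by $CH_n$. ∎
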